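\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=.94in]{geometry}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{{\bf Randomized longest-queue-first scheduling: \\ diffusion limits at all levels and sharp decoupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ buffers attended by a server that samples $d$ of them and works on the longest. Dieker and Suk proved a diffusion limit for the number of nonempty buffers when $\sqrt n\ll d\ll n$. They conjectured an extension to slower growth of $d$ and to the number of buffers with at least $k$ tasks. We show that their conjecture holds at level $k$ if and only if $n/d^{k+2}\to0$. After a change of centering, the limit holds whenever $d\to\infty$ and $n/d^k\to\infty$, jointly over levels, uniformly in time, and in steady state.

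In steady state we also compare all levels at once with an explicit system of independent Poisson variables. The total variation distance has exact order $d^{-1/2}+(d/n)^{1/2}$. Finally, we find the asymptotic law of the longest queue for every $d=o(n)$, including fixed $d$.
\end{abstract}

\section{Introduction}

A server shared by many buffers may be unable to inspect all of them before each service. Inspecting a random sample is cheaper, and the sample size then determines both the cost of a decision and the amount of congestion. Mean-field limits describe the typical congestion. To size the buffers, one also needs its fluctuations, at all queue lengths and over long periods. This paper determines these fluctuations for the randomized longest-queue-first algorithm.

\paragraph{Our model.}
Each of $n$ buffers receives tasks at rate $\lambda<1$. Service opportunities occur at rate $n$, and each goes to the longest of $d=d(n)$ randomly sampled buffers. We refer to the number of buffers with at least $k$ tasks as level $k$. For large $d$, this number is of order $n/d^k$ and evolves on the time scale $1/d$.

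\paragraph{Related works.}
For fixed $d$, Alanyali and Dashouk \cite{AD} derived the mean-field equations and their fixed point, and proved a law of large numbers in steady state. Dieker and Suk \cite{DS} let $d\to\infty$ and established a fluid limit at every level $k$ with $n/d^k\to\infty$. Their diffusion limit \cite[Theorem~4]{DS} covers the first level, on time intervals of length $O(1/d)$, when $\sqrt n\ll d\ll n$. They left the other levels and sample sizes as \cite[Conjecture~5]{DS}. We know of no later progress on this conjecture and of no stronger diffusion limit for the model.

More is known for the supermarket model, in which arrivals sample the queues. Mukherjee et al.~\cite{MBLW} and Bhamidi, Budhiraja and Dewaskar \cite{BBD} prove heavy-traffic diffusion limits with growing $d$. The latter paper centers at an $n$-dependent fixed point, and we use the same idea. Luczak and McDiarmid \cite{LM} determine the maximum queue length for fixed $d$.

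Several of our tools come from elsewhere. Tail sums of the occupancy numbers are used in \cite{AD,TX,DS}, and coupling by rank is familiar from \cite{Turner}. Comparison of generators is used for Poisson approximation in \cite{Barbour} and for mean-field error bounds in \cite{Ying,Gast}. Our total variation bound passes through the Donsker--Varadhan information \cite{DV}. The relation of this quantity to total variation is studied in \cite{GLWY}, and its relation to entropy rates of jump processes in \cite{HPST}.

\paragraph{Our contributions.}
We prove a joint diffusion limit for all levels with $n/d^k\to\infty$, however slowly $d$ grows. The limit holds on every time window and in steady state, and its coordinates are independent. The centering is the solution of the mean-field equations with the actual value of $d$. By expanding this solution in $1/d$, we find the exact range in which the conjecture of \cite{DS} is true.

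We then quantify the decoupling of the buffers described in \cite{DS}. In steady state, the whole system is within total variation distance $C(d^{-1/2}+(d/n)^{1/2})$ of an explicit Poisson system, and we prove a matching lower bound. Thus the assumptions $d\to\infty$ and $d=o(n)$ correspond to the two error terms. We also obtain the law of the longest queue. All these results rest on steady-state moment bounds that are uniform in $n$, $d$ and the level.

The load $\lambda$ is fixed throughout, and we prove the total variation rate only in steady state.

\paragraph{Outline of this paper.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:approx} discusses the resulting approximations. The proofs are in Section~\ref{sec:proofs}, and Appendix~\ref{sec:appendix} collects the standard facts they use.

\section{Model and notation}\label{sec:model}

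Fix $\lambda\in(0,1)$ and let $1\le d\le n$. The buffers have independent Poisson arrival streams of rate $\lambda$. At the points of an independent Poisson process of rate $n$, the server samples $d$ buffers uniformly with replacement. It removes a task from a longest sampled buffer, unless all of them are empty.

Let $N_k(t)$ be the number of buffers with at least $k$ tasks, and let $F_k=N_k/n$, so that $F_0=1$. We write $F_{n,k}$ to stress the dependence on $n$. With
\[
g(x)=1-(1-x)^d
\]
and $e_k$ the $k$th unit vector, $N=(N_k)_{k\ge1}$ is a Markov process with transitions
\begin{equation}\label{eq:rates}
N\to N+e_k\ \text{ at rate }\lambda(N_{k-1}-N_k),\qquad
N\to N-e_k\ \text{ at rate }n\,[g(F_k)-g(F_{k+1})].
\end{equation}
We denote its generator by $\cL$. It has a unique stationary law $\nu$; see Section~\ref{sec:moments}. Throughout,
\[
m=\frac nd,\qquad \rho=\frac\lambda d,\qquad L=\log\frac1{1-\lambda}.
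\]
The symbol $\Rightarrow$ denotes convergence in distribution, in the Skorokhod space on $[0,\infty)$ in the case of processes. We write $\norm{\cdot}_p$ for the $L^p$ norm of a random variable, and $\tv(P,P')=\sup_A|P(A)-P'(A)|$.

\section{Limit theorems}\label{sec:results}

Our centering is given by the following equations from \cite{AD}.

\begin{definition}
A \emph{mean-field system} is a solution $1=f_0(t)\ge f_1(t)\ge f_2(t)\ge\dots\ge0$ of
\begin{equation}\label{eq:mf}
f_k'=\lambda(f_{k-1}-f_k)-g(f_k)+g(f_{k+1}),\qquad k\ge1.
\end{equation}
The \emph{equilibrium} is the constant solution $\pi$ defined by $\pi_0=1$ and $g(\pi_k)=\lambda\pi_{k-1}$. We put $q_k=\pi_k-\pi_{k+1}$.
\end{definition}

Every nonincreasing initial sequence in $[0,1]$ determines a unique mean-field system (Lemma~\ref{lem:positive}).

For the first two theorems, let $d\to\infty$ and fix $K$ with $n/d^K\to\infty$. As in \cite{DS}, put $U_{n,k}(t)=d^kF_{n,k}(t/d)$. We consider deterministic initial states such that
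\begin{equation}\label{eq:init}
U_{n,k}(0)\to v_k\in[0,\infty)\quad(k\le K),\qquad \sqrt{nd^K}\sum_{j>K}F_{n,j}(0)\to0.
\end{equation}
These conditions are implied by the hypotheses of \cite[Conjecture~5]{DS}, and for $K=1$ by those of \cite[Theorem~4]{DS}. Put $v_k=0$ for $k>K$. The fluid limit of \cite{DS} is the solution of
\[
u_1'=\lambda-1+e^{-u_1},\qquad u_k'=\lambda u_{k-1}-u_k\quad(k\ge2),\qquad u_k(0)=v_k.
\]
It satisfies $u_k(t)\to\lambda^{k-1}L$ as $t\to\infty$.

Let $f_n$ be the mean-field system started from $(F_{n,1}(0),\dots,F_{n,K}(0),0,0,\dots)$, and set
\[
u_{n,k}(t)=d^kf_{n,k}(t/d),\qquad Z_{n,k}=\sqrt{\frac n{d^k}}\,(U_{n,k}-u_{n,k}),\qquad Z_n=(Z_{n,1},\dots,Z_{n,K}).
\]
Define the coefficients
\[
a_1=e^{-u_1},\quad \sigma_1^2=\lambda+1-e^{-u_1},\qquad\quad a_k=1,\quad\sigma_k^2=\lambda u_{k-1}+u_k\quad(k\ge2).
\]
For independent Wiener processes $B_k$, let $Z=(Z_1,\dots,Z_K)$ solve
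\[
\ud Z_k(t)=-a_k(t)Z_k(t)\,\ud t+\sigma_k(t)\,\ud B_k(t),\qquad Z_k(0)=0.
\]
Let $Z^*$ be the stationary solution of the same equations with $a_k$ and $\sigma_k$ replaced by their limits as $t\to\infty$. Its coordinates are independent Ornstein--Uhlenbeck processes, with $\var Z_1^*=\lambda/(1-\lambda)$ and $\var Z_k^*=\lambda^{k-1}L$ for $k\ge2$.

\begin{theorem}[Diffusion limit]\label{thm:diffusion}
Suppose that $d\to\infty$ and $n/d^K\to\infty$.
\begin{enumerate}
\item[(a)] Assume \eqref{eq:init}, and let $s_n\ge0$ be deterministic. If $s_n\to s<\infty$, then $Z_n(s_n+\cdot)\Rightarrow Z(s+\cdot)$. If $s_n\to\infty$, at any speed, then $Z_n(s_n+\cdot)\Rightarrow Z^*$.
\item[(b)] For the stationary system, $\big(\sqrt{n/d^k}\,(U_{n,k}-d^k\pi_k)\big)_{k\le K}\Rightarrow Z^*$.
\end{enumerate}
\end{theorem}

Conjecture~5 of \cite{DS} centers $U_{n,k}$ at $u_k-u_{k+1}/d$ for $k<K$, and at $u_K$ for $k=K$. The true correction of order $1/d$ is different. Put
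\[
r_1(u)=u_2-\lambda u_1-\tfrac12u_1^2e^{-u_1},\qquad r_2(u)=u_3-\lambda u_2+\tfrac12u_2^2,\qquad r_k(u)=u_{k+1}-\lambda u_k\quad(k\ge3),
\]
and define $w_0=0$ and
\begin{equation}\label{eq:w}
w_k'=\lambda w_{k-1}-a_kw_k+r_k(u),\qquad w_k(0)=0.
\end{equation}

\begin{theorem}[Range of the conjecture]\label{thm:conjecture}
Suppose that $d\to\infty$, $n/d^K\to\infty$, \eqref{eq:init} holds, and $\sqrt{n/d^j}\,(U_{n,j}(0)-v_j)\to v_j^*\in\Rea$ for all $j\le K$. Fix $k\le K$, and let $\widetilde Z_k(t)=Z_k(t)+v_k^*\exp(-\int_0^ta_k)$.
\begin{enumerate}
\item[(a)] For either choice of $\varepsilon\in\{0,1\}$,
\[
\sqrt{\frac n{d^k}}\Big(U_{n,k}-u_k+\frac\varepsilon d\,u_{k+1}\Big)\Rightarrow\widetilde Z_k
\qquad\text{if and only if}\qquad \frac n{d^{k+2}}\to0.
\]
\item[(b)] If $n/d^{k+4}\to0$, then $\sqrt{n/d^k}\,(U_{n,k}-u_k-w_k/d)\Rightarrow\widetilde Z_k$.
\end{enumerate}
\end{theorem}

The process $\widetilde Z_k$ has the law of the conjectured limit. Hence the conjecture fails, for example, at level $1$ for an initially empty system with $d=\lfloor n^{1/4}\rfloor$. Where it holds, its correction term is negligible. Taking $K=1$ and $\varepsilon=0$ shows that the assumption $n/d^2\to0$ in \cite[Theorem~4]{DS} can be relaxed to $n/d^3\to0$, and no further.

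The next theorem treats all levels at once. It compares $N$ with the following process.

\begin{definition}\label{def:decoupled}
Let $\ell=\lceil\lambda m/(1-\lambda)-n\pi_1\rceil$, $\mu_1=\lambda nq_0/(n\pi_1+\ell)$, and $\mu_k=\lambda q_{k-1}/q_k$ for $k\ge2$. The \emph{decoupled system} $\widehat N$ consists of two independent parts.
\begin{enumerate}
\item[(1)] $\widehat N_1+\ell$ is an $M/M/\infty$ queue with arrival rate $\lambda nq_0$ and service rate $\mu_1$.
\item[(2)] Particles enter site $2$ at rate $\lambda nq_1$ and then move independently. From site $k\ge2$, a particle moves up at rate $\lambda$ and down at rate $\mu_k$. It disappears on reaching site $1$. For $k\ge2$, $\widehat N_k$ counts the particles at sites $k,k+1,\dots$.
\end{enumerate}
\end{definition}

The decoupled system is reversible. Under its stationary law $\widehat\nu$, the variables $\widehat N_1+\ell$ and $\widehat N_k-\widehat N_{k+1}$ ($k\ge2$) are independent and Poisson, with means $n\pi_1+\ell$ and $nq_k$.

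\begin{theorem}[Decoupling]\label{thm:decoupling}
Let $\Delta_n(T)$ be the total variation distance between the laws of the stationary processes $N$ and $\widehat N$ on $[0,T/d]$. In particular, $\Delta_n(0)=\tv(\nu,\widehat\nu)$.
\begin{enumerate}
\item[(a)] There is a constant $C=C(\lambda)$ such that, for all $1\le d\le n$ and $T\ge0$,
\[
\Delta_n(T)\le C\sqrt{1+T}\,\Big(\frac1{\sqrt d}+\sqrt{\frac dn}\,\Big).
\]
\item[(b)] If $d\to\infty$ and $d/n\to0$, then $\liminf_n\Delta_n(0)/(d^{-1/2}+(d/n)^{1/2})>0$. If also $n/d^2\to\infty$, this remains true when $\widehat\nu$ is replaced by any law under which the first coordinate is independent of the others.
\end{enumerate}
\end{theorem}

Our last theorem does not require $d$ to grow.

\begin{theorem}[Longest and average queue]\label{thm:max}
Let $Q_{\max}$ and $Q_{\mathrm{av}}$ be the largest and the average queue length in steady state. There is a constant $C=C(\lambda)$ such that, for all $1\le d\le n$,
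\[
\sup_{k\ge1}\big|\Prob(Q_{\max}<k)-e^{-n\pi_k}\big|\le C\Big(\frac dn\Big)^{1/4},\qquad
0\le\E Q_{\mathrm{av}}-\sum_{k\ge1}\pi_k\le\frac Cn.
\]
\end{theorem}

We do not claim that the exponent $1/4$ is optimal.

\section{Approximations}\label{sec:approx}

\subsection{Diffusion approximations}
The simulations in \cite{DS} observe the system at a fixed unscaled time $t>0$. This corresponds to $s_n=dt\to\infty$, which Theorem~\ref{thm:diffusion} covers. In steady state, the theorem says that $F_{n,1}$ is approximately normal with mean and variance
\[
\pi_1=1-(1-\lambda)^{1/d}=\frac Ld-\frac{L^2}{2d^2}+O(d^{-3})\qquad\text{and}\qquad\frac{\lambda}{(1-\lambda)nd}.
\]
The modified approximation of \cite{DS} has $\lambda L$ in place of $L^2/2$. The two coefficients agree at $\lambda\approx0.797$, and at $\lambda=0.7$ they are about $0.84$ and $0.72$. This may explain the good fit reported there.

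\subsection{Performance vs.\ complexity}
Let $d\to\infty$ with $d=o(n)$. If $n/d^k\to x\in[0,\infty]$ for a fixed $k$, then Theorem~\ref{thm:max} gives
\[
\Prob(Q_{\max}<k)\to\exp(-x\lambda^{k-1}L).
\]
So all queues are shorter than $k$ with high probability exactly when $d\gg n^{1/k}$. For fixed $d$, the longest queue is within a tight random amount of $\log n/\log(d/\lambda)$, by \eqref{eq:pi} below. In the supermarket model, by contrast, two choices already reduce it to order $\log\log n$ \cite{LM}.

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection*{Starting point for the proofs}
The main obstacle is that $g$ saturates, so the restoring drift is weak far from equilibrium. Section~\ref{sec:moments} overcomes this with a Lyapunov function and then bounds the stationary variance of every level. Section~\ref{sec:diffusion} transfers these bounds to the transient system by coupling and proves the diffusion limit. Section~\ref{sec:conjecture} expands the centering. Sections~\ref{sec:upper}--\ref{sec:max} compare the transition rates of $N$ and $\widehat N$.

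Positive constants $c$ and $C$ may change from line to line. They depend only on $\lambda$, except in Sections~\ref{sec:diffusion} and~\ref{sec:conjecture}, where they may also depend on $K$ and on the initial data.

The divided difference
\[
g[x,y]=\int_0^1g'(x+s(y-x))\,\ud s
\]
lies in $[0,d]$, and it is nonincreasing and $d^2$-Lipschitz in each argument. Since $g(x)\ge x$, we have $\pi_k\le\lambda\pi_{k-1}\le\lambda^k$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_k:=g'(\pi_k)\ge d(1-\pi_k)^d=d(1-\lambda\pi_{k-1})\ge d(1-\lambda^k).
\end{equation}
Concavity gives $\kappa_k\pi_k\le\lambda\pi_{k-1}\le d\pi_k$, and $\prod_{i\ge1}(1-\lambda^i)>0$. Also, $\mu_k=g[\pi_k,\pi_{k+1}]$ for $k\ge2$. Hence
\begin{equation}\label{eq:pi}
\rho^k\le\pi_k\le C\rho^k,\qquad(1-\lambda)\pi_k\le q_k\le\pi_k,\qquad(1-\lambda)d\le\mu_k\le d\quad(k\ge2).
\end{equation}
For fixed $k$, the recursion for $\pi$ gives $d^k\pi_k\to\lambda^{k-1}L$ as $d\to\infty$.

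\subsection{Steady state: moment bounds}\label{sec:moments}

The tail sum $S_k=\sum_{j\ge k}N_j$ increases by one at rate $\lambda N_{k-1}$ and decreases by one at rate $ng(F_k)\ge N_k$. For $1<z<1/\lambda$, it follows that
\[
\cL\sum_{k\ge1}z^kS_k\le\lambda zn-(1-\lambda z)\sum_{k\ge1}z^kN_k.
\]
By the Foster--Lyapunov criterion, the irreducible process $N$ is positive recurrent, and $\E z^{Q_{\max}}<\infty$ under $\nu$. In this subsection, $N$ has law $\nu$. The total jump rate is at most $2n$, so $\E\cL h=0$ for every integrable $h$. Taking $h=S_k$ gives, as in \cite{AD},
\begin{equation}\label{eq:balance}
\E g(F_k)=\lambda\E F_{k-1},\qquad \E F_k\le\lambda^k.
\end{equation}

Put $X_k=N_k-n\pi_k$, $W_k=\sum_{j\ge k}X_j$ and $c_k=g[F_k,\pi_k]$. Since $X_0=0$, we have $W_0=W_1$, and
\begin{equation}\label{eq:LW}
\cL W_k=\lambda X_{k-1}-c_kX_k=\lambda(W_{k-1}-W_k)+c_k(W_{k+1}-W_k).
\end{equation}
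The jump rate of $W_k$ is $n\beta_k$, where $\beta_k=\lambda F_{k-1}+g(F_k)\le2$ and $\E\beta_k\le2\lambda^k$. The slopes satisfy
\begin{equation}\label{eq:slopes}
c_1\le c_2\le\cdots,\qquad c_k\ge1-\lambda^k,\qquad c_1\ge\frac{(1-\lambda)d}{1+|X_1|/m}.
\end{equation}
The first claim holds because $F_k$ and $\pi_k$ are nonincreasing in $k$. For the second, $c_k\ge g[1,\pi_k]\ge1-\lambda\pi_{k-1}$. The third follows from \eqref{eq:kappa} if $X_1\le0$. If $x=F_1-\pi_1>0$, it follows from
\[
g(F_1)-g(\pi_1)\ge(1-\lambda)(1-e^{-dx})\ge(1-\lambda)\frac{dx}{1+dx}.
\]

Both lemmas below use the sequences
\[
y_0(s)=0,\qquad y_k(s)=s^k\prod_{i=1}^k(1-\lambda^i)^{-1}\quad(k\ge1),\qquad H_k(s)=\sum_{j\ge k}y_j(s).
\]
For $k\ge1$ and $s$ bounded away from $1$, we have $s^k\le y_k(s)\le H_k(s)\le Cs^k$. Since $y_{k-1}(s)\le(1-\lambda^k)y_k(s)/s$,
\begin{equation}\label{eq:super}
\gamma\,y_k(s)-\lambda y_{k-1}(s)\ge(1-\sqrt\lambda)\,\gamma\,y_k(s)\qquad\text{whenever }\gamma s\ge\sqrt\lambda\,(1-\lambda^k).
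\end{equation}

\begin{lemma}\label{lem:crude}
There is $\tau=\tau(\lambda)\in(\sqrt\lambda,1)$ such that $\norm{W_k}_4+\norm{X_k}_4\le C\tau^k\sqrt m$ for all $k\ge1$ and $1\le d\le n$.
\end{lemma}

\begin{proof}
Let $y_k=y_k(\sqrt\lambda)$, $h_k=1+H_k(\sqrt\lambda)\in[1,C]$ and $V_k=W_k/h_k$. By \eqref{eq:LW},
\[
\cL V_k=\lambda\frac{h_{k-1}}{h_k}(V_{k-1}-V_k)+c_k\frac{h_{k+1}}{h_k}(V_{k+1}-V_k)-\epsilon_kV_k,\qquad\epsilon_k=\frac{c_ky_k-\lambda y_{k-1}}{h_k}.
\]
By \eqref{eq:slopes} and \eqref{eq:super}, $\epsilon_k\ge c\,c_k\lambda^{k/2}$. Let $p\ge6$ be even. Taylor's formula and the inequality $px^{p-1}(y-x)\le y^p-x^p$ give
\begin{equation}\label{eq:LVp}
\cL V_k^p\le\lambda\frac{h_{k-1}}{h_k}(V_{k-1}^p-V_k^p)+c_k\frac{h_{k+1}}{h_k}(V_{k+1}^p-V_k^p)-p\epsilon_kV_k^p+C_p\,n\beta_k(V_k^{p-2}+1).
\end{equation}
Multiply by $\theta^k$, where $1<\theta\le\lambda^{-1/2}$, and sum over $k\ge1$. All the resulting sums are integrable, because $|W_k|\le nQ_{\max}\mathbf 1\{Q_{\max}\ge k\}+Cn\lambda^k$.

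For $k\ge2$, the first three terms of \eqref{eq:LVp} give $\theta^kV_k^p$ the coefficient
\[
\lambda\theta\frac{h_k}{h_{k+1}}-\lambda\frac{h_{k-1}}{h_k}+\frac{c_{k-1}}\theta\,\frac{h_k}{h_{k-1}}-c_k\frac{h_{k+1}}{h_k}-p\epsilon_k.
\]
The sequence $h$ is nonincreasing, and $h_k-h_{k+1}\le C\lambda^{k/2}$. We also have $c_{k-1}\le c_k$, $1\le c_k+\lambda^k$ and $c_k\ge1-\lambda$. So the coefficient is at most
\[
-(\theta-1)(\theta^{-1}-\lambda)\,c_k+(C-cp)\,c_k\lambda^{k/2},
\]
where $c$ and $C$ do not depend on $p$ or $\theta$. For $k=1$ the coefficient is at most $C-p\epsilon_1$, so the same bound holds after enlarging $C$.

Fix $p$ with $cp\ge C$, and then take $\theta=\lambda^{-1/(2p)}$. Put
\[
\Psi=\sum_{k\ge1}\theta^kV_k^p,\qquad S=\Psi^{1/p}/\sqrt m,\qquad B=\sum_{k\ge1}\theta^k\beta_k.
\]
Since $\E\cL V_k^p=0$, $c_k\ge c_1$ and $|V_k|\le\Psi^{1/p}$, we obtain
\[
\E[c_1\Psi]\le Cn\,\E\big[B(\Psi^{(p-2)/p}+1)\big].
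\]
We have $\norm{\beta_k}_{p-1}\le2\lambda^{k/(p-1)}$, so $\norm B_{p-1}\le C$. Moreover, $|X_1|\le C\sqrt m\,S$ and $m\ge1$, so $c_1\ge cd/(1+S)$ by \eqref{eq:slopes}. Dividing by $d\,m^{p/2}=n\,m^{p/2-1}$ and using H\"older's inequality yields
\[
\E S^{p-1}\le1+2\,\E\frac{S^p}{1+S}\le C\big(1+\norm S_{p-1}^{p-2}\big).
\]
Hence $\norm S_{p-1}\le C$. Since $|W_k|\le C\theta^{-k/p}\sqrt m\,S$, the lemma holds with $\tau=\theta^{-1/p}$.
\end{proof}

Lemma~\ref{lem:crude} does not have the right order above level $1$, but it controls the error of linearization. Indeed, let $R_k=(\kappa_k-c_k)X_k$. Concavity and $|g''|\le d^2$ give $0\le R_k\le d^2X_k^2/n$, so
\begin{equation}\label{eq:R}
\norm{R_k}_2\le Cd\,\tau^{2k}.
\end{equation}

\begin{lemma}\label{lem:sharp}
For all $k\ge1$ and $1\le d\le n$,
\[
0\le\E X_k\le C\tau^{2k},\qquad\E X_k^2\le C(n\rho^k+\tau^{2k}),\qquad\norm{N_k}_2\le C(n\rho^k+1).
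\]
\end{lemma}

\begin{proof}
By \eqref{eq:LW}, $\kappa_k\E X_k=\lambda\E X_{k-1}+\E R_k$. Iterating and using \eqref{eq:kappa} and \eqref{eq:R}, we get $0\le\E X_k\le C\sum_{j\le k}\rho^{k-j}\tau^{2j}$. The first claim follows because $\rho\le\lambda<\tau^2$.

Let $x_k=\norm{W_k}_2$. We have $\cL W_k^2=2W_k\cL W_k+n\beta_k$ and $n\E\beta_k=2\lambda\E N_{k-1}$. So $\E\cL W_k^2=0$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:xk}
(\lambda+\kappa_k)x_k^2\le x_k\big(\lambda x_{k-1}+\kappa_kx_{k+1}+\norm{R_k}_2\big)+\lambda\E N_{k-1}.
\end{equation}
We compare $x_k$ with $\bar x_k=\sqrt n\,H_k(\sqrt\rho)+H_k(\tau)$, which is of order $\sqrt{n\rho^k}+\tau^k$. Applying \eqref{eq:super} with $\gamma=\kappa_k$ and $s\in\{\sqrt\rho,\tau\}$ gives
\[
\lambda\bar x_{k-1}+\kappa_k\bar x_{k+1}\le(\lambda+\kappa_k-cd)\,\bar x_k.
\]
Also, $\norm{R_k}_2\le Cd\,\bar x_k$, and $\lambda\E N_{k-1}\le Cd\,\bar x_k^2$ by the first claim.

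The number $A=\sup_kx_k/\bar x_k$ is finite by Lemma~\ref{lem:crude}. On the right side of \eqref{eq:xk}, bound each $x_j$ by $A\bar x_j$. Then divide by $(\lambda+\kappa_k)\bar x_k^2$ and take the supremum over $k$. Since $cd\le\lambda+\kappa_k\le2d$, the result is
\[
A^2\le(1-c)A^2+C(A+1).
\]
Thus $A\le C$, which proves the second claim. The third follows from the second and \eqref{eq:pi}.
\end{proof}

\subsection{Diffusion limit}\label{sec:diffusion}

We first prepare part (a) of Theorem~\ref{thm:diffusion}, for $n$ large. Remove from each buffer all initial tasks beyond the $K$th. By Lemma~\ref{lem:coupling} and \eqref{eq:init}, this changes $Z_n$ by $o(1)$, uniformly in time. We may therefore assume that $F_{K+1}(0)=0$, so that $f(0)=F(0)$, where $f=f_n$.

Choose $\bar\lambda\in(\lambda,1)$ with $\bar\lambda^{k-1}\log(1/(1-\bar\lambda))>v_k$ for all $k\le K$. Bars refer to the stationary system with arrival rate $\bar\lambda$, and in this subsection $\tau=\tau(\bar\lambda)$. For large $n$ we have $f(0)\le\bar\pi$, so $f(t)\le\bar\pi$ for all $t$ by Lemma~\ref{lem:positive}.

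Lemma~\ref{lem:sharp} and Chebyshev's inequality show that $\Prob(\bar N(0)\ge N(0))\to1$. We condition on this event and use Lemma~\ref{lem:coupling} to obtain $N(t)\le\bar N(t)$ for all $t$. The conditioning does not change the law of $N$. It at most doubles the expectation of a nonnegative function of $\bar N(t)$.

Since $f\le\bar\pi$, the functions $u_{n,k}$ are uniformly bounded. Taylor expansion of \eqref{eq:mf} then gives, uniformly in $t\ge0$,
\begin{equation}\label{eq:expansion}
\begin{aligned}
u_{n,1}'&=\lambda-1+e^{-u_{n,1}}+r_1(u_n)/d+O(d^{-2}),\\
u_{n,k}'&=\lambda u_{n,k-1}-u_{n,k}+r_k(u_n)/d+O(d^{-2}),\qquad 2\le k\le K+1.
\end{aligned}
\end{equation}
On bounded sets, the derivative of $e^{-x}$ is at most $-c$. So induction on $k$ yields
\begin{equation}\label{eq:fluid}
\sup_{t\ge0}|u_{n,k}(t)-u_k(t)|\le C\Big(\frac1d+\sum_{j\le k}|u_{n,j}(0)-v_j|\Big)\to0,\qquad k\le K+1.
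\end{equation}

To control all levels together, put $\eta=1/d+d^K/n$, which tends to $0$, and define
\[
b_k=d^{-k}\quad(0\le k\le K),\qquad b_k=\eta\,d^{-K}\tau^{k-K-1}\quad(k>K).
\]
The ratios $b_{k+1}/b_k$ lie in $[1/d,\tau]$, and they are at most $\eta$ for $k\le K$. For $k>K$ we have $nb_k=(nd^{-K-1}+1)\tau^{k-K-1}$. Lemma~\ref{lem:sharp} therefore gives, at all times,
\begin{equation}\label{eq:weights}
n\bar\pi_k+\E\bar N_k+\E\bar X_k^2\le Cnb_k\tau^k,\qquad k\ge1.
\end{equation}

Let $Y_k(t)=\sqrt{n/b_k}\,(F_k-f_k)(t/d)$ and $|Y|^2=\sum_kY_k^2$. Then $Y_0=0$, and $Y_k=Z_{n,k}$ for $1\le k\le K$. In this subsection $c_k=g[F_k,f_k]$, and unscaled quantities are evaluated at time $t/d$. By \eqref{eq:rates} and \eqref{eq:mf},
\begin{equation}\label{eq:Y}
\ud Y_k=D_k\,\ud t+\ud M_k,\qquad
D_k=\frac\lambda d\sqrt{\frac{b_{k-1}}{b_k}}\,Y_{k-1}-\frac{\lambda+c_k}d\,Y_k+\frac{c_{k+1}}d\sqrt{\frac{b_{k+1}}{b_k}}\,Y_{k+1}.
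\end{equation}
Here the $M_k$ are martingales with no common jumps. The jumps of $M_k$ have size $(nb_k)^{-1/2}$, and
\begin{equation}\label{eq:Gamma}
\ud\langle M_k\rangle=\Gamma_k\,\ud t,\qquad\Gamma_k=\frac{\lambda(F_{k-1}-F_k)+g(F_k)-g(F_{k+1})}{d\,b_k}.
\end{equation}

\begin{lemma}\label{lem:uniform}
For large $n$, we have $\sup_{t\ge0}\E|Y(t)|^2\le C$.
\end{lemma}

\begin{proof}
Since $\Gamma_k\le\bar F_{k-1}/(db_k)+\bar F_k/b_k$, \eqref{eq:weights} gives $\E\Gamma_k\le C\tau^k$. Since $|N_k-nf_k|\le n\bar\pi_k+|\bar X_k|$, it also gives
\[
|Y|^2\le Cm+\Xi,\qquad\text{where}\quad\Xi=2\sum_k\frac{\bar X_k^2}{nb_k}\quad\text{and}\quad\E\Xi\le C.
\]
These bounds are geometric in $k$, which justifies summing over $k$ below. The bounds on the ratios $b_{k+1}/b_k$ imply
\[
\sum_kY_kD_k\le2\sqrt\eta\,|Y|^2-\frac{c_1}d\,Y_1^2-\sum_{k\ge2}\Big(\frac{c_k}d-\sqrt\tau\Big)Y_k^2.
\]

Let $\epsilon=(1-\sqrt\tau)/4$ and $G=\{|\bar X_1|\le m,\ |\bar X_2|\le\epsilon m\}$. By Chebyshev's inequality, $\Prob(G^c)\le C/m$. On $G$ we have $\max(F_1,f_1)\le C/d$, and $\max(F_k,f_k)\le2\epsilon/d$ for $k\ge2$. Hence $c_1\ge cd$, and $c_k\ge(1-2\epsilon)d$ for $k\ge2$. The right side of the last display is thus at most $-c|Y|^2$ on $G$, and it is at most $3|Y|^2$ in any case. Therefore
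\[
\frac{\ud}{\ud t}\E|Y|^2\le-c\,\E|Y|^2+C\,\E[(m+\Xi)\mathbf 1_{G^c}]+C\le-c\,\E|Y|^2+C.
\]
Since $Y(0)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
Let $k\le K$. In \eqref{eq:Y}, the coefficients of $Y_{k-1}$ and $Y_{k+1}$ are at most $\sqrt\eta$. By \eqref{eq:fluid}, $g'(f_k)/d\to a_k$ uniformly in $t$. Moreover,
\[
|c_k-g'(f_k)|/d\le d\,|F_k-f_k|\le m^{-1/2}|Y_k|.
\]
Hence $|D_k+a_kY_k|\le o(1)|Y|+m^{-1/2}|Y|^2$.

Replacing $F$ by $f$ in \eqref{eq:Gamma} changes $\Gamma_k$ by at most $C(nb_k)^{-1/2}|Y|$. The resulting function converges uniformly to $\sigma_k^2$, by \eqref{eq:fluid}. Lemma~\ref{lem:uniform} now shows that
\begin{equation}\label{eq:errors}
\sup_{t\ge0}\E\big|D_k(t)+a_k(t)Y_k(t)\big|\to0,\qquad\sup_{t\ge0}\E\big|\Gamma_k(t)-\sigma_k^2(t)\big|\to0.
\end{equation}
By Lemma~\ref{lem:fclt}, $(M_k)_{k\le K}\Rightarrow(\int_0^\cdot\sigma_k\,\ud B_k)_{k\le K}$. The solution of a linear integral equation depends continuously on its coefficient and its input, so $Z_n\Rightarrow Z$. As $Z$ is continuous, this settles the case $s_n\to s<\infty$.

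Suppose that $s_n\to\infty$. Fix $S>0$, let $t_n=s_n-S$, and write
\[
Z_{n,k}(t)=Z_{n,k}(t_n)\exp\Big(-\int_{t_n}^ta_k\Big)+\check Z_{n,k}(t),\qquad t\ge t_n.
\]
By Lemma~\ref{lem:uniform}, the supremum of the first term over $t\ge s_n$ has $L^2$ norm at most $Ce^{-cS}$. Since \eqref{eq:errors} is uniform in time, the previous argument applies to $\check Z_n$. It shows that $\check Z_n(s_n+\cdot)$ converges to the solution of the equations for $Z^*$ started from $0$ at time $-S$. As $S\to\infty$, this solution converges to $Z^*$. Part (a) now follows from \cite[Theorem~3.2]{Bill}.

For part (b), take $f\equiv\pi$, $\bar N=N$ and $u_k\equiv\lambda^{k-1}L$. Then $u_{n,k}=d^k\pi_k\to u_k$, and the bound of Lemma~\ref{lem:uniform} is immediate from \eqref{eq:weights}. The argument for $s_n\to\infty$ applies unchanged, and stationarity removes the time shift.
\end{proof}

\subsection{Diffusion limit: the conjectured centering}\label{sec:conjecture}

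\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
Let $\delta_k=\sqrt{d^k/n}$ and $\zeta_k=u_{n,k}-u_k-w_k/d$, with $\zeta_0=0$. By \eqref{eq:fluid}, $u_{n,j}-u_j=O(1/d+\delta_j)$ for $j\le K+1$. For $k\le K$, the quantities $\delta_k^2$, $\delta_{k-1}$ and $\delta_{k+1}/d$ are all $o(\delta_k)$. So \eqref{eq:expansion} and \eqref{eq:w} give
\[
\zeta_k'=\lambda\zeta_{k-1}-a_k\zeta_k+O(d^{-2})+o(\delta_k),\qquad\zeta_k(0)=(v_k^*+o(1))\,\delta_k.
\]
By induction on $k$, we have $\zeta_k(t)=\delta_kv_k^*\exp(-\int_0^ta_k)+O(d^{-2})+o(\delta_k)$. Consequently, uniformly on compact sets,
\begin{equation}\label{eq:centering}
\sqrt{\frac n{d^k}}\Big(U_{n,k}-u_k-\frac{w_k}d\Big)(t)=Z_{n,k}(t)+v_k^*e^{-\int_0^ta_k}+o(1)+O\Big(\sqrt{\frac n{d^{k+4}}}\Big).
\end{equation}
Together with Theorem~\ref{thm:diffusion}, this proves (b).

The process in (a) equals the first three terms on the right side of \eqref{eq:centering} plus
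\[
\sqrt{n/d^{k+2}}\,\big(w_k+\varepsilon u_{k+1}+O(1/d)\big).
\]
This term vanishes if $n/d^{k+2}\to0$. Otherwise, along a subsequence, it converges to a nonzero or infinite limit at any time where $w_k+\varepsilon u_{k+1}\ne0$. It remains to show that such a time exists.

Letting $t\to\infty$ in \eqref{eq:w} gives
\[
w_1(\infty)=-\tfrac12L^2,\qquad w_k(\infty)=-\tfrac12\lambda^{k-1}(1-\lambda)L^2\quad(k\ge2).
\]
This settles the case $\varepsilon=0$. For $\varepsilon=1$ and $k\ge2$, the limit of $w_k+u_{k+1}$ is $\lambda^{k-1}L\,(\lambda-(1-\lambda)L/2)$. This is positive because $(1-\lambda)L<\lambda$.

Finally, let $\varepsilon=k=1$. The function $y=w_1+u_2$ satisfies
\[
y'=-e^{-u_1}\big(y-u_2+\tfrac12u_1^2\big),\qquad y(0)=v_2.
\]
If $y\equiv0$, then $v_2=0$ and $u_2\equiv u_1^2/2$, so $v_1=0$. Differentiating $u_2=u_1^2/2$ gives $1-e^{-u_1(t)}=u_1(t)/2$ for all $t>0$. This is false for small $t$, because $u_1(t)$ is positive and tends to $0$ as $t\downarrow0$.
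\end{proof}

\subsection{Decoupling: upper bound}\label{sec:upper}

From now on $N$ has law $\nu$, and we return to the notation of Section~\ref{sec:moments}. Both $N$ and $\widehat N$ make moves $\pm e_k$, and every state of $N$ is a state of $\widehat N$. Write $\alpha_k^\pm$ and $\widehat\alpha_k^\pm$ for their rates in state $N$, and $\widehat\cL$ for the generator of $\widehat N$.

Since $n\pi_1\le Lm$ and $L<\lambda/(1-\lambda)$, we have $\ell\ge cm$. Since $\kappa_1=(1-\lambda)d/q_0$ and $q_0=1-O(1/d)$, we also have
\[
\mu_1\ge cd,\qquad|\mu_1-\kappa_1|\le C(1+d/m).
\]
The two systems have the same upward rates at levels $k\ge3$. The other rates compare as follows, with $k\ge2$ in the last line:
\begin{equation}\label{eq:compare}
\begin{aligned}
\widehat\alpha_1^+&=\lambda nq_0,&\alpha_1^+-\widehat\alpha_1^+&=-\lambda X_1,\\
\widehat\alpha_1^-&=\mu_1(N_1+\ell)=\lambda nq_0+\mu_1X_1,&\alpha_1^--\widehat\alpha_1^-&=(\kappa_1-\mu_1)X_1-R_1-c_2X_2,\\
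\widehat\alpha_2^+&=\lambda nq_1,&\alpha_2^+-\widehat\alpha_2^+&=\lambda(X_1-X_2),\\
\widehat\alpha_k^-&=\mu_k(N_k-N_{k+1}),&\quad|\alpha_k^--\widehat\alpha_k^-|&\le\frac{d^2}n(N_k-N_{k+1})(|X_k|+|X_{k+1}|).
\end{aligned}
\end{equation}
The last bound holds because $\alpha_k^-=(N_k-N_{k+1})\,g[F_k,F_{k+1}]$. Define
\[
\cK=\E\sum_{k,\pm}\frac{(\alpha_k^\pm-\widehat\alpha_k^\pm)^2}{\widehat\alpha_k^\pm},
\]
with $0/0=0$. We first bound $\cK$, and then show that it controls the distance between $\nu$ and $\widehat\nu$.

\begin{lemma}\label{lem:K}
We have $\cK\le C(1+d^2/n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crude}, the upward moves at levels $1$ and $2$ contribute at most $C/d$ and $C$. For the downward move at level $1$, we have $\widehat\alpha_1^-\ge\mu_1\ell\ge cn$. By \eqref{eq:R} and Lemma~\ref{lem:sharp}, the numerator has expectation at most $C(n+d^2)$. The remaining downward moves contribute at most
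\[
\frac{Cd^3}{n^2}\sum_{k\ge2}\norm{N_k}_2\big(\norm{X_k}_4^2+\norm{X_{k+1}}_4^2\big)\le\frac{Cd^3}{n^2}\Big(\frac n{d^2}+1\Big)m=C\Big(1+\frac{d^2}n\Big).\qedhere
\]
\end{proof}

Write $\widehat\E$ for expectation under $\widehat\nu$. The Dirichlet form of $\widehat N$ is
\[
\cE(h,h')=\widehat\E\sum_k\widehat\alpha_k^+\,\big(h(\cdot+e_k)-h\big)\big(h'(\cdot+e_k)-h'\big).
\]

\begin{lemma}\label{lem:gap}
For $h\in L^2(\widehat\nu)$, we have $\var_{\widehat\nu}h\le(C/d)\,\cE(h,h)$.
\end{lemma}

\begin{proof}
Let $z_k$ be the change in $h$ caused by adding a particle at site $k\ge2$, and put $z_1=0$. Let $z_*$ be the change caused by increasing $\widehat N_1$ by one. Lemma~\ref{lem:poisson} gives
\[
\var_{\widehat\nu}h\le(n\pi_1+\ell)\,\widehat\E z_*^2+\sum_{k\ge2}nq_k\,\widehat\E z_k^2.
\]
A Poisson variable $\xi$ satisfies $\E[\xi\psi(\xi)]=\E\xi\cdot\E\psi(\xi+1)$ for $\psi\ge0$. Hence
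\[
\cE(h,h)=\mu_1(n\pi_1+\ell)\,\widehat\E z_*^2+\sum_{k\ge2}\mu_k\,nq_k\,\widehat\E(z_k-z_{k-1})^2.
\]
By \eqref{eq:pi}, $\sqrt{q_k}\,|z_k|\le C\sum_{j=2}^k\rho^{(k-j)/2}\sqrt{q_j}\,|z_j-z_{j-1}|$. Young's convolution inequality then gives
\[
\sum_{k\ge2}q_kz_k^2\le C\sum_{k\ge2}q_k(z_k-z_{k-1})^2.
\]
The lemma follows because $\mu_k\ge cd$ for all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}(a)]
For $\alpha\ge0$ and $\widehat\alpha,z>0$,
\begin{equation}\label{eq:elementary}
\alpha\log z+\widehat\alpha(1-z)\le\alpha\log(\alpha/\widehat\alpha)-\alpha+\widehat\alpha\le(\alpha-\widehat\alpha)^2/\widehat\alpha.
\end{equation}
Let $\varphi=\ud\nu/\ud\widehat\nu$ and $h=\min\{\max\{\sqrt\varphi,\epsilon\},1/\epsilon\}$, where $0<\epsilon<1$. Apply \eqref{eq:elementary} to each move, with $z=h(N\pm e_k)/h(N)$. Summing and taking expectations gives
\[
\E\,\cL\log h+\E\big[-\widehat\cL h/h\big]\le\cK.
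\]
The first term is zero by stationarity. The second equals $\cE(\varphi/h,h)$ by reversibility. The sums involved converge absolutely, since the total rate of $\widehat N$ is bounded on the states of $N$.

Both $\varphi/h$ and $h$ are nondecreasing functions of $\varphi$, so every summand in $\cE(\varphi/h,h)$ is nonnegative. Letting $\epsilon\downarrow0$ and using Fatou's lemma, we get $\cE(\sqrt\varphi,\sqrt\varphi)\le\cK$. Lemmas~\ref{lem:entropy} and~\ref{lem:gap} now give
\[
\tv(\nu,\widehat\nu)^2\le1-\big(\widehat\E\sqrt\varphi\big)^2=\var_{\widehat\nu}\sqrt\varphi\le C\cK/d.
\]

Next, start both processes from $\nu$. By Lemma~\ref{lem:entropy} and \eqref{eq:elementary}, the relative entropy of their laws on $[0,T/d]$ is at most $T\cK/d$. Pinsker's inequality and the triangle inequality give
\[
\Delta_n(T)\le\sqrt{T\cK/(2d)}+\tv(\nu,\widehat\nu).
\]
Lemma~\ref{lem:K} completes the proof.
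\end{proof}

\subsection{Decoupling: lower bound}\label{sec:lower}

When $d$ is large, the distance comes from the curvature of $g$ at level $1$. When $d$ is small, it comes from the correlation between levels $1$ and $2$. We detect both with smooth test functions.

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}(b)]
Write $\Delta=\Delta_n(0)$. By passing to subsequences, we may assume that $\Delta\to0$ and that $n/d^2$ either is bounded or tends to infinity.

Let $A$ be a function of $N_1$ with $|A|\le1$, and let $B$ be a function of $(N_2,N_3,\dots)$. They are independent under $\widehat\nu$. Hence, under $\nu$,
\begin{equation}\label{eq:cov}
|\cov(A,B)|\le C\Delta\norm B_\infty,\qquad|\cov(A,B)|\le C\sqrt\Delta\,\norm B_2.
\end{equation}
The second bound follows from the first by truncating $B$ at $\norm B_2/\sqrt\Delta$.

Let $\xi_k=Z_k^*(0)$ and $\sigma^2=\var\xi_1$. Fix a smooth odd function $\Phi\not\equiv0$ that is supported in $[-\sigma,\sigma]$ and nonnegative on $[0,\sigma]$. Gaussian integration by parts gives
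\begin{equation}\label{eq:signs}
\E[\xi_k\Phi(\xi_k)]>0,\qquad\E\Phi'(\xi_k)>0,\qquad\E[\xi_1^2\Phi'(\xi_1)]=\E\big[(\xi_1^2/\sigma^2-2)\,\xi_1\Phi(\xi_1)\big]<0.
\end{equation}

Put $Y_1=X_1/\sqrt m$ and $\phi=\Phi(Y_1)$. Let $\nabla^+$ and $\nabla^-$ denote forward and backward differences. Then $\nabla^\pm\phi=m^{-1/2}(\Phi'(Y_1)+o(1))$, and these differences vanish unless $|Y_1|\le C$. By \eqref{eq:compare}, uniformly in the state,
\[
\widehat\cL\phi=\lambda nq_0(\nabla^+\phi-\nabla^-\phi)-\mu_1X_1\nabla^-\phi=O(d)
\]
and
\begin{equation}\label{eq:Lphi}
\cL\phi=\widehat\cL\phi+O(1+d/m)+R_1\nabla^-\phi+c_2X_2\nabla^-\phi.
\end{equation}
The first three terms on the right depend only on $N_1$. On $\{|Y_1|\le C\}$, the second derivative of $g$ between $\pi_1$ and $F_1$ is $-(1-\lambda+o(1))d^2$. Thus
\[
R_1\nabla^-\phi=\frac d{\sqrt m}\Big(\frac{1-\lambda}2\,Y_1^2\Phi'(Y_1)+o(1)\Big).
\]

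\emph{Case 1: $n=O(d^2)$.}
Here $1+d/m=o(d/\sqrt m)$. By \eqref{eq:LW} and Lemma~\ref{lem:sharp}, $\E[c_2X_2]=\lambda\E X_1=O(1)$ and $\norm{c_2X_2}_2=O(d)$. So \eqref{eq:cov} gives $\E[c_2X_2\nabla^-\phi]=o(d/\sqrt m)$.

Take expectations in \eqref{eq:Lphi}. We have $\E\cL\phi=0$, and $Y_1\Rightarrow\xi_1$ by Theorem~\ref{thm:diffusion}(b). By \eqref{eq:signs}, it follows that $|\E\widehat\cL\phi|\ge cd/\sqrt m$ for large $n$. But $\widehat\cL\phi$ is $O(d)$ and has mean zero under $\widehat\nu$. Hence $\Delta\ge c/\sqrt m$. This suffices, because $d^{-1/2}=O(m^{-1/2})$ in this case.

\emph{Case 2: $n/d^2\to\infty$.}
Put $Y_2=dX_2/\sqrt n$ and $\chi=\Phi(Y_2)$, so that $\nabla^\pm\chi=(d/\sqrt n)(\Phi'(Y_2)+o(1))$. By \eqref{eq:Lphi} and \eqref{eq:rates},
\[
\cL\phi=A+c_2X_2\nabla^-\phi,\qquad\cL\chi=B+\lambda X_1\nabla^+\chi+c_3X_3\nabla^-\chi.
\]
Here $A=O(d)$ depends only on $N_1$, and
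\[
B=\lambda(nq_1-X_2)\nabla^+\chi-(\lambda nq_1+c_2X_2)\nabla^-\chi=O(d)
\]
depends only on $N_2$. Let $\phi_0=\phi-\E\phi$ and $\chi_0=\chi-\E\chi$. No jump changes both $N_1$ and $N_2$, so $\E\cL(\phi_0\chi_0)=0$ reads
\begin{equation}\label{eq:product}
\E[\chi_0\,c_2X_2\nabla^-\phi]+\lambda\E[\phi_0X_1\nabla^+\chi]=-\cov(A,\chi)-\cov(\phi,B)-\cov(\phi,c_3X_3\nabla^-\chi).
\end{equation}
The pair $(Y_1,Y_2)$ is bounded in $L^2$ and converges in law to $(\xi_1,\xi_2)$. Also, $c_2/d$ is bounded and tends to $1$ in probability. So the left side of \eqref{eq:product}, divided by $\sqrt d$, converges to
\[
\E[\xi_2\Phi(\xi_2)]\,\E\Phi'(\xi_1)+\lambda\,\E[\xi_1\Phi(\xi_1)]\,\E\Phi'(\xi_2)>0.
\]

On the right side, the first two terms are $O(d\Delta)$ by \eqref{eq:cov}. We claim that the third is $o(\sqrt d)$. Passing to a further subsequence leaves two possibilities. If $n/d^3$ is bounded away from $0$, then $\norm{c_3X_3\nabla^-\chi}_2=O(\sqrt d)$ by Lemma~\ref{lem:sharp}, and \eqref{eq:cov} proves the claim. If $n/d^3\to0$, then \eqref{eq:balance} gives $\E|c_3X_3|\le\lambda(\E N_2+n\pi_2)=O(n/d^2)$. The term is then $O(\sqrt n/d)=o(\sqrt d)$.

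We conclude that $\Delta\ge c/\sqrt d$ for large $n$. This suffices, because $m^{-1/2}=o(d^{-1/2})$ in this case. Case~2 used $\widehat\nu$ only through \eqref{eq:cov}, so it also proves the last sentence of (b).
\end{proof}

\subsection{The longest queue}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We have $nQ_{\mathrm{av}}=\sum_{k\ge1}N_k$, so the bound on its mean follows from Lemma~\ref{lem:sharp}.

Note that $\{Q_{\max}<k\}=\{N_k=0\}$, and put $\Lambda=n\rho^k$. If $\Lambda\ge1$, then Chebyshev's inequality, Lemma~\ref{lem:sharp} and \eqref{eq:pi} bound both $\Prob(N_k=0)$ and $e^{-n\pi_k}$ by $C/\Lambda$. This proves the first bound when $\Lambda\ge m^{1/4}$. For $k=1$ we have $\Lambda=\lambda m$, so this case also follows after enlarging $C$. It therefore suffices to show that
\begin{equation}\label{eq:void}
|\Prob(N_k=0)-e^{-n\pi_k}|\le C(1+\Lambda)/\sqrt m,\qquad k\ge2.
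\end{equation}

Let $h_t(x)$ be the probability that $\widehat N_k(t)=0$ when $\widehat N(0)=x$. It does not depend on $x_1$, and it converges to $e^{-n\pi_k}$ as $t\to\infty$. Since $\partial_th_t=\widehat\cL h_t$ and $\E\cL h_t=0$,
\begin{equation}\label{eq:duhamel}
e^{-n\pi_k}-\Prob(N_k=0)=\int_0^\infty\E\big[(\widehat\cL-\cL)h_t\big]\,\ud t.
\end{equation}

Let $p_t(j)$ be the probability that a particle started at site $j$ is at a site $i\ge k$ at time $t$, with $p_t(1)=0$. A move at level $j\ge2$ displaces one particle between sites $j-1$ and $j$. It therefore changes $h_t$ by at most $p_t(j)+p_t(j-1)$. By the formula for the Green function of a birth--death chain and \eqref{eq:pi}, the expected time spent at site $i$ starting from site $j$ is
\[
q_i\sum_{l=2}^{\min(i,j)}\frac1{\mu_lq_l}\le\frac Cd\,\rho^{(i-j)^+}.
\]
Summing over $i\ge k$ gives
\[
\int_0^\infty\big(p_t(j)+p_t(j-1)\big)\,\ud t\le\frac{Cj}d\,\rho^{(k-j)^+}.
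\]
By \eqref{eq:compare} and Lemmas~\ref{lem:crude} and~\ref{lem:sharp}, the absolute value of \eqref{eq:duhamel} is thus at most
\[
\frac Cd\,\rho^{k-2}\sqrt m+\frac{Cd}n\sum_{j\ge2}j\,\rho^{(k-j)^+}(n\rho^j+1)\,\tau^j\sqrt m.
\]
The first term equals $C\Lambda/(\lambda^2\sqrt m)$. In the second, $\rho^{(k-j)^+}(n\rho^j+1)\le\Lambda+1$. This proves \eqref{eq:void}.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

The first two lemmas are standard monotonicity properties; compare \cite[Lemma~3.2]{AD} and \cite{Turner}. We include their short proofs.

\begin{lemma}\label{lem:positive}
Every nonincreasing initial sequence in $[0,1]$ determines a unique mean-field system $f$. If $\bar\pi$ is the equilibrium for an arrival rate $\bar\lambda\in[\lambda,1)$ and $f(0)\le\bar\pi$, then $f(t)\le\bar\pi$ for all $t$.
\end{lemma}

\begin{proof}
Extend $g$ by constants outside $[0,1]$. Then \eqref{eq:mf} is globally Lipschitz in $\ell^\infty$, so it has a unique solution. Writing increments of $g$ as divided differences, we see that each of the sequences $(f_k)_{k\ge1}$, $(f_k-f_{k+1})_{k\ge0}$ and $(\bar\pi_k-f_k)_{k\ge1}$ solves a linear tridiagonal system. This system has bounded coefficients, nonnegative off-diagonal coefficients and a nonnegative source term. Such a system preserves nonnegativity, as one sees by multiplying by $e^{Rt}$ for large $R$ and using Picard iteration.
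\end{proof}

\begin{lemma}\label{lem:coupling}
Two systems with the same $n$ and $d$, arrival rates $\lambda\le\bar\lambda$, and $N(0)\le\bar N(0)$ can be coupled so that $N(t)\le\bar N(t)$ for all $t$. If $\lambda=\bar\lambda$, then $\sum_k(\bar N_k(t)-N_k(t))$ is nonincreasing under this coupling.
\end{lemma}

\begin{proof}
Rank the buffers of each system by decreasing length. The inequality $N\le\bar N$ says that the ranked vectors are ordered coordinatewise. In both systems, rank $i$ receives service opportunities at rate $n[g(i/n)-g((i-1)/n)]$. Use common service clocks and common arrival clocks of rate $\lambda$ for each rank, and give the second system extra arrivals. Each update preserves the order, and so does re-ranking. Whenever a task leaves the first system, one also leaves the second.
\end{proof}

\begin{lemma}[{Martingale central limit theorem \cite[Theorem~7.1.4]{EK}}]\label{lem:fclt}
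Let $M_n$ be square-integrable $\Rea^K$-valued martingales with $M_n(0)=0$, continuous predictable covariations, and jumps bounded by constants tending to $0$. Suppose that $\langle M_{n,j},M_{n,k}\rangle_t\to\mathbf 1\{j=k\}\int_0^t\sigma_k^2$ in probability for each $t$, where the $\sigma_k$ are continuous and deterministic. Then $M_n\Rightarrow(\int_0^\cdot\sigma_k\,\ud B_k)_{k\le K}$ for independent Wiener processes $B_k$.
\end{lemma}

\begin{lemma}[{Poisson Poincar\'e inequality \cite[Theorem~18.7]{LP}}]\label{lem:poisson}
Let $\xi=(\xi_k)$ be independent Poisson variables with summable means. If $h(\xi)$ is square integrable, then
\[
\var h(\xi)\le\sum_k\E\xi_k\cdot\E\big(h(\xi+e_k)-h(\xi)\big)^2.
\]
\end{lemma}

The last lemma combines the inequalities of Le~Cam and Pinsker with the likelihood formula for jump processes \cite[Chapter~VI]{Bremaud}.

\begin{lemma}\label{lem:entropy}
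For probability measures $P\ll P'$ with density $\varphi$ and relative entropy $H$, we have $\tv(P,P')^2\le1-(\int\sqrt\varphi\,\ud P')^2$ and $\tv(P,P')^2\le H/2$.

Let $X$ and $\widehat X$ be nonexplosive Markov processes on a countable space with the same initial law. Suppose that their rates $\alpha$ and $\widehat\alpha$ satisfy $\widehat\alpha>0$ wherever $\alpha>0$. Then the relative entropy of the law of $X$ on $[0,t]$ with respect to that of $\widehat X$ is
\[
\E\int_0^t\sum_y\big(\alpha\log(\alpha/\widehat\alpha)-\alpha+\widehat\alpha\big)(X(s),y)\,\ud s.
\]
\end{lemma}

\end{document}
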